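\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{enumitem}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}[theorem]{Main Theorem}
\newtheorem*{xque}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Bernstein--Sato polynomials and the rationals]{On Bernstein--Sato polynomials that cannot be realized over the rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

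\begin{abstract}
A theorem of Leykin says that the strata on which the Bernstein--Sato polynomial is constant are defined over $\Q$. We show that, already for plane branches with one Puiseux pair, every affine variety over $\Q$ occurs as such a stratum, up to free parameters. In particular the strata can be singular, which answers a question of M.~Saito. We prove also that some plane branches have a local Bernstein--Sato polynomial that belongs to no germ with rational, or even real, coefficients in any number of variables, and that recognizing Bernstein--Sato polynomials is NP-hard.
\end{abstract}

\maketitle

\section{Introduction}

The local Bernstein--Sato polynomial, or $b$-function, of a holomorphic germ $F$ is the monic polynomial $b_F$ of least degree such that $b_F(s)F^s=\mathcal D(s)F^{s+1}$ for a differential operator $\mathcal D(s)$, polynomial in $s$. Its roots are rational \cite{Ka76}. Answering a question of Lyubeznik, Leykin \cite{Ley01} showed that the polynomials of bounded degree with a given global $b$-function form a constructible set defined over $\Q$. This leaves open what such strata look like, whether they contain rational points, and which polynomials are $b$-functions at all.

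Plane branches are the best understood case. The generic $b$-exponents in a topological class are given by Yano's conjecture, proved by Blanco \cite{Bl21}. For the $\mu$-constant deformation of $x^p+y^q$, with $p,q$ coprime, the stratification was computed in examples by Kato \cite{Kat81}, and its equations were found by Cassou-Nogu\`es \cite{CN87}. It has been studied further by Saito \cite{Sa22} and by Alberich-Carrami\~nana and Morella \cite{AM26}. Blanco and G\'omez-L\'opez \cite{BG26} give equations over $\Q$ for the strata of all branches with distinct monodromy eigenvalues. Saito observes that the closure of a stratum may be singular, and leaves open whether the strata themselves are smooth \cite[Introduction]{Sa22}.

In this note we show that these strata are universal in the sense of Mn\"ev \cite{Mn88} and Vakil \cite{Va06}: up to free parameters, every affine variety over $\Q$ is one of them; see Theorem \ref{thm:main}. The first ingredient is that, on suitable strata, the $b$-function records which coefficients of the square of a polynomial vanish. This is shown in Section \ref{sec:strata}, which ends with an explicit $b$-function that requires $\sqrt2$. The second ingredient is that, for suitable primes $p$ and $q$, every germ having the $b$-function of such a branch is itself an equisingular family of plane branches. This is shown in Section \ref{sec:proof}. The consequences for fields of definition and for algorithms are drawn in Section \ref{sec:when}.

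\medskip
\noindent
\textbf{Notation.} Throughout, $K$ is a subfield of $\C$ and $K\{z\}$ is the ring of convergent power series with coefficients in $K$. Its nonzero elements vanishing at $0$ are called \emph{germs over $K$}. Unless a point is indicated, $b$-functions are taken at the origin. They are unchanged by coordinate changes and by multiplication by units. Varieties are reduced, but may be reducible or empty.

\section{The strata of a plane branch}\label{sec:strata}

\subsection{The criterion of Cassou-Nogu\`es}
Fix coprime integers $2\le p<q$. We give $x$ the weight $q$, $y$ the weight $p$, and any other variable the weight $0$. Let $G$ be the set of positive integers of the form
$$u=iq+jp-pq,\qquad 0\le i\le p-2,\quad 0\le j\le q-2 .$$
Such a $u$ is less than $pq$ and determines the monomial $m_u:=x^iy^j$. The miniversal $\mu$-constant deformation of $f_0=x^p+y^q$ is
$$f_t=x^p+y^q+\sum_{u\in G}t_um_u,\qquad t\in\C^G .$$

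For $u,v\in G$ we write $v\preceq u$ if $m_v$ divides $m_u$. The elements $v\preceq u$ are exactly the non-negative integers of the form $u-kq-lp$ with $k,l\ge0$. Indeed, for such an integer $v+pq=(i-k)q+(j-l)p$, and both summands are less than $pq$. Hence both are positive, and $v\neq0$ by coprimality.

For $U\subset G$ we put
$$B_U(s):=(s+1)\prod_{I=1}^{p-1}\prod_{J=1}^{q-1}(s+\rho_{IJ}),$$
where $\rho_{IJ}=\frac Ip+\frac Jq-1$ if $x^{I-1}y^{J-1}=m_u$ for some $u\in G\setminus U$, and $\rho_{IJ}=\frac Ip+\frac Jq$ otherwise. The $\rho_{IJ}$ are not integers and are distinct modulo $\Z$. The polynomial $B_U$ determines $U$.

Write $\Gamma\langle x^iy^j\rangle:=\Gamma(\frac{i+1}p)\Gamma(\frac{j+1}q)$, and for $v\preceq u$ define
$$
P_{u,v}(t):=\sum_{\nu\ge1}\frac{(-1)^{\nu-1}}{\nu!}\sum_{u_1+\dots+u_\nu=v}
\frac{\Gamma\langle m_{u_1}\cdots m_{u_\nu}m_u/m_v\rangle}{\Gamma\langle m_u\rangle}\,t_{u_1}\cdots t_{u_\nu}.
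$$
The two monomials in each quotient have the same weight modulo $pq$. Their exponents in $x$ therefore agree modulo $p$, and those in $y$ modulo $q$, so the quotient is rational. Thus $P_{u,v}$ is the sum of $t_v$ and of a polynomial over $\Q$ in the $t_{v'}$ with $v'<v$.

For a point $t$ with coordinates in any field of characteristic zero, let
$$U(t):=\{u\in G;\ P_{u,v}(t)=0\text{ for all }v\preceq u\}.$$
The condition $U(t)=U$ defines a locally closed subvariety $\Sigma_U\subset\A^G$ over $\Q$.

Without the variables $z$, the next proposition is the criterion of Cassou-Nogu\`es \cite{CN87}; see also \cite[\S2]{AM26} and \cite[Corollary 2]{Sa22}. We need it with parameters, so we include a proof. It follows Malgrange's method of obtaining roots from integrals.

\begin{proposition}\label{pr:criterion}
Let $F=f_{t(z)}+E\in\C\{x,y,z\}$, where $t_u\in\C\{z\}$ and all the monomials of $E$ have weight at least $2pq$. Let $U=U(t)$, where $t$ is regarded as a point with coordinates in the field of fractions of $\C\{z\}$. Then $B_U$ divides $b_F$. If there are no variables $z$, then $b_F=B_U$. In particular
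$$\Sigma_U(\C)=\{t\in\C^G;\ b_{f_t}=B_U\}.$$
\end{proposition}

\begin{proof}
{\bf Step 1.} Let $\zeta=e^{2\pi i/p}$ and $\eta=e^{2\pi i/q}$. Denote by $\gamma_{kl}$ the arc $\theta\mapsto(\zeta^k(1-\theta)^{1/p},\eta^l\theta^{1/q})$, $0\le\theta\le1$. Then $\gamma=\gamma_{00}-\gamma_{10}+\gamma_{11}-\gamma_{01}$ is a loop in $\{f_0=1\}$. For small $r>0$ consider the $2$-cycle $C$ parametrized by
$$(\varepsilon^qx,\varepsilon^py),\qquad|\varepsilon|=r,\quad(x,y)\in\gamma .$$
On $C$ the function $\varepsilon^{-pq}F$ is close to $1$, uniformly for $z$ near $0$. Hence, for $\beta\in\frac1{pq}\Z$, the formula $F^{-\beta}=\varepsilon^{-pq\beta}(\varepsilon^{-pq}F)^{-\beta}$ defines a continuous branch of $F^{-\beta}$ along $C$. For $h\in\C\{x,y,z\}$ we put
$$R(\beta,h):=\int_ChF^{-\beta}\,dx\wedge dy\in\C\{z\}.$$
By Stokes' theorem this does not depend on $r$. We claim that
\begin{equation}\label{eq:root}
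R(\beta,\cdot)\neq0\ \text{ and }\ R(\beta-1,\cdot)=0\quad\Longrightarrow\quad b_F(-\beta)=0 .
\end{equation}
To see this, set $s=-\beta$ in the functional equation and multiply it by $h$. Write the operator $h\mathcal D(-\beta)$ as $\partial_x\mathcal D_1+\partial_y\mathcal D_2+\sum_\omega\partial_z^\omega h_\omega$, where the $h_\omega$ are functions. Since $C$ does not depend on $z$, Stokes' theorem gives $b_F(-\beta)R(\beta,h)=\sum_\omega\partial_z^\omega R(\beta-1,h_\omega)$, and \eqref{eq:root} follows.

\medskip
\noindent
{\bf Step 2.} We compute $R$. The pull-back of $dx\wedge dy$ to $C$ is $\varepsilon^{p+q-1}d\varepsilon\wedge(qx\,dy-py\,dx)$. So, for $I,J\ge1$, the integral of $x^{I-1}y^{J-1}f_0^{-\sigma}dx\wedge dy$ over $C$ vanishes unless $\sigma=\frac Ip+\frac Jq$. In that case Euler's beta integral shows that it equals
$$2\pi i\,(1-\zeta^I)(1-\eta^J)\,\Gamma\langle x^{I-1}y^{J-1}\rangle/\Gamma(\sigma).$$
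We integrate term by term the series
$$F^{-\beta}=\sum_{\nu\ge0}\frac{(-1)^\nu}{\nu!}\,\beta(\beta+1)\cdots(\beta+\nu-1)\,(F-f_0)^\nu f_0^{-\beta-\nu},$$
which converges uniformly on $C$. Comparing weights, we get $R(\beta,\cdot)=0$ for $\beta<\frac1p+\frac1q$.

Now let $1\le I<p$, $1\le J<q$, $m=x^{I-1}y^{J-1}$ and $\alpha=\frac Ip+\frac Jq$. Only $\nu=0$ contributes to $R(\alpha,m)$, so $R(\alpha,m)\ne0$. Moreover $R(\alpha-2,\cdot)=0$, because $\alpha<2$.

If $m$ is not one of the $m_u$, its weight is less than $pq$. Then $\alpha-1<\frac1p+\frac1q$ and $R(\alpha-1,\cdot)=0$.

If $m=m_u$, then $\alpha-1=(p+q+u)/pq$, and $E$ does not contribute to $R(\alpha-1,\cdot)$ since $u<pq$. Put $v=u-kq-lp$. Then $R(\alpha-1,x^ky^l)=0$ if $v<0$, and otherwise
$$R(\alpha-1,x^ky^l)=-2\pi i\,(1-\zeta^I)(1-\eta^J)\,\frac{\Gamma\langle m_u\rangle}{\Gamma(\alpha-1)}\,P_{u,v}(t(z)).$$
As $R$ is $\C\{z\}$-linear, $R(\alpha-1,\cdot)=0$ if and only if $u\in U$.

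In every case \eqref{eq:root} gives $b_F(-\rho_{IJ})=0$. Since also $b_F(-1)=0$, the polynomial $B_U$ divides $b_F$. If there are no variables $z$, then $F$ has an isolated singularity with Milnor number $\mu=(p-1)(q-1)$, and $\deg b_F\le\mu+1=\deg B_U$ by \cite{Ma75}.
\end{proof}

\subsection{Strata defined by quadrics}
Let $A$ be a non-empty finite set of integers $\ge2$, let $M=\max A$, and let $D$ be a set of integers in $[M+2,2M]$. We call such a pair $(A,D)$ \emph{admissible}. For $c=(c_a)_{a\in A}$ let
$$Q_d(c):=\sum_{a+a'=d}c_ac_{a'}$$
be the coefficient of $T^d$ in $(\sum c_aT^a)^2$, and put
$$V(A,D):=\{c\in\Gm^A;\ Q_d(c)=0\text{ for all }d\in D\}.$$
Choose odd primes $p<q$ whose difference $\delta=q-p$ satisfies
\begin{equation}\label{eq:primes}
p\ge3M\delta .
\end{equation}
By Chebyshev's estimates this is possible with $p=O(M\log M)$. Note that \eqref{eq:primes} implies $13\le p<q<2p$.

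For $1\le k\le3$ and $2\le a\le2M+1$ the integer $[k,a]:=kp-a\delta$ belongs to $G$, and $m_{[k,a]}=x^{p-a}y^{a+k}$. We put $S:=\{[1,a];\ a\in A\}$ and
\begin{equation}\label{eq:U}
U:=\{u\in G\setminus S;\ u\le p\}\cup\{[2,d],\,[2,d-1],\,[3,d-1];\ d\in D\}.
\end{equation}

\begin{proposition}\label{pr:quadrics}
The stratum $\Sigma_U$ is isomorphic over $\Q$ to a Zariski open subset of $V(A,D)\times\A^N$ that contains $V(A,D)\times\Gm^N$. Here $N=|G\setminus(U\cup S)|$.
\end{proposition}

\begin{proof}
The polynomials $\tau_u:=P_{u,u}$, $u\in G$, form a triangular system of coordinates on $\A^G$. Write $c_a:=\tau_{[1,a]}$ for $a\in A$. We first show that
\begin{multline}\label{eq:closed}
\{P_{u,v}=0\text{ for all }u\in U,\ v\preceq u\}\\
=\{\tau_u=0\text{ for all }u\in U,\ \ Q_d(c)=0\text{ for all }d\in D\}.
\end{multline}
On both sides $\tau_u=0$ for the elements $u\le p$ of $U$. We restrict to the locus where these equations hold.

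By \eqref{eq:primes} every element of $S$ is at least $p-M\delta\ge2p/3$, so a sum of two of them exceeds $p$. By induction on $v$ it follows that, for $v\le p$, the non-linear terms of every $P_{u,v}$ vanish, and that $t_v=0$ unless $v\in S$. In particular $c_a=t_{[1,a]}$.

Next let $v=[2,e]$ with $e\in\{d-1,d\}$ and $d\in D$, so that $e>M$. Consider a non-vanishing term $t_{u_1}\cdots t_{u_\nu}$ of $P_{u,v}$ with $\nu\ge2$. Each $u_i$ either lies in $S$ or exceeds $p$. If $\nu\ge3$, then $\sum u_i\ge2p>v$. If $\nu=2$ and some $u_i$ exceeds $p$, then $\sum u_i>2p-M\delta>v$. Both are impossible, so the term is $c_ac_{a'}$ with $a+a'=e$. Since $m_{[1,a]}m_{[1,a']}=x^pm_v$, we obtain
\begin{equation}\label{eq:quadratic}
P_{u,v}=t_v-\frac{p-e+k+1}{2p}\,Q_e(c)\qquad\text{if }m_u=x^ky^lm_v .
\end{equation}

The elements strictly below one of $[2,d]$, $[2,d-1]$, $[3,d-1]$ for $\preceq$ are among
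$$[2,d],\quad[2,d-1],\quad[1,d-1],\quad[1,d],\quad[1,d+1].$$
The last three are not in $S$, so the corresponding $P_{u,v}$ vanish on our locus. Nothing lies strictly below an element $u\le p$. Hence, apart from the $\tau_u$, the only equations left on the left-hand side of \eqref{eq:closed} are, by \eqref{eq:quadratic},
$$P_{[3,d-1],[2,d-1]}=\tau_{[2,d-1]},\qquad P_{[3,d-1],[2,d]}=\tau_{[2,d]}-\frac1{2p}\,Q_d(c).$$
This proves \eqref{eq:closed}.

The stratum $\Sigma_U$ is the open subset of \eqref{eq:closed} on which, for each $u\notin U$, some $P_{u,v}$ is nonzero. For $u=[1,a]\in S$ this means that $c_a\ne0$. For each of the remaining $N$ elements $u$ it holds as soon as $\tau_u\neq0$.
\end{proof}

\begin{example}\label{ex:sqrt2}
Take $A=\{4,5,6,7,8\}$, $D=\{10,12,14\}$, $p=59$ and $q=61$. Then $S=\{43,45,47,49,51\}$ and
$$U=\{u\in G\setminus S;\ u\le59\}\cup\{90,92,94,96,98,100,151,155,159\}.$$
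The equations of $V(A,D)$ are
$$2c_4c_6+c_5^2=0,\qquad2c_4c_8+2c_5c_7+c_6^2=0,\qquad2c_6c_8+c_7^2=0 .$$
Eliminating $c_4$ and $c_8$ leaves $w^2+4w+2=0$, where $w=c_5c_7/c_6^2$. So $B_U$ is the $b$-function of a branch $f_t$ with coefficients in $\Q(\sqrt2)$, but of no $f_t$ with rational coefficients. By Corollary \ref{cor:point} below, it is not the $b$-function of any germ over $\Q$.
\end{example}

\section{Proof of the main result}\label{sec:proof}

\subsection{Squares of polynomials}
We show first that the varieties $V(A,D)$ are universal. Breaking equations into sums and products, and translating the unknowns by a free parameter, are standard devices in proofs of Mn\"ev's theorem; see \cite{Mn88} and \cite{LV13}.

\begin{lemma}\label{lem:encoding}
Let $X$ be an affine variety given by polynomial equations with integer coefficients. One can construct in polynomial time an admissible pair $(A,D)$, with $M$ polynomially bounded, such that $V(A,D)$ is isomorphic over $\Q$ to $W\times\Gm^e$ for some $e$. Here $W$ is an open subset of $X\times\A^1$ that projects onto $X$.
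\end{lemma}

\begin{proof}
{\bf Step 1.} By naming the intermediate results in the evaluation of the equations, we may assume that each equation has one of the forms $x_i=1$, $x_i+x_j=x_k$, $x_ix_j=x_k$. Introduce a new variable $\theta$ and put $y_i=x_i+\theta$. The three forms become
$$y_i=1+\theta,\qquad y_i+y_j=y_k+\theta,\qquad y_iy_j+\theta^2+\theta=y_k+\theta y_i+\theta y_j .$$
Name also the products and the partial sums on both sides. We obtain a presentation of $X\times\A^1$ with coordinates $\xi_1,\dots,\xi_g$, in which, with $\xi_0=1$, all the equations have the form
\begin{equation}\label{eq:elementary}
\xi_i+\xi_j-\xi_k=0\qquad\text{or}\qquad\xi_i\xi_j-\xi_k\xi_0=0 .
\end{equation}
On each line $\{x\}\times\A^1$, every $\xi_i$ is a polynomial in $\theta$ whose leading coefficient is a positive integer. Hence the open set $W$ on which no $\xi_i$ vanishes projects onto $X$. If $\xi_0$ is treated as a variable too, the solutions of \eqref{eq:elementary} in $\Gm^{g+1}$ form $W\times\Gm$.

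\medskip
\noindent
{\bf Step 2.} We build a graph $H$. Start with the disjoint union of the following labelled graphs:
\begin{enumerate}
\item an edge $e_i$ labelled $\xi_i$, for each $0\le i\le g$;
\item a triangle with edges labelled $\xi_i,\xi_j,-\xi_k$, for each linear equation in \eqref{eq:elementary};
\item a $4$-cycle with edges labelled, in cyclic order, $\xi_i,\xi_k,\xi_j,-\xi_0$, for each quadratic equation.
\end{enumerate}
Let $e$ be an edge of one of these cycles, with label $\pm\xi_i$. Join an end of $e_i$ to an end of $e$ by a path with new inner vertices, of length $3$ if the sign is $+$ and of length $2$ if it is $-$. Together with $e_i$ and $e$, this path forms a longer path, which we call a \emph{chain}. This defines $H$. Number its vertices $1,\dots,h$, and let $\widehat H$ be obtained from $H$ by adding a vertex $0$ adjacent to all of them.

We \emph{mark} the following sets of four vertices: those of each $4$-cycle in (3); those of each triangle in (2), together with $0$; and any three consecutive vertices of a chain, together with $0$. Attach a nonzero unknown $c_{vw}$ to each edge of $\widehat H$, and put $c_{vw}=0$ for non-edges. For each marked set impose
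\begin{equation}\label{eq:matching}
c_{v_1v_2}c_{v_3v_4}+c_{v_1v_3}c_{v_2v_4}+c_{v_1v_4}c_{v_2v_3}=0 .
\end{equation}
For $v,w\ne0$ write $c_{vw}=c_{0v}c_{0w}\bar c_{vw}$. Then the $c_{0v}$ factor out of \eqref{eq:matching}. The equations coming from the chains say that $\bar c$ changes sign from each edge of a chain to the next. So $\bar c$ is determined by its values $\xi_i$ on the $e_i$, and on each labelled edge it equals the label. The other equations then become \eqref{eq:elementary}. Thus \eqref{eq:matching} defines $W\times\Gm^{h+1}$.

\medskip
\noindent
{\bf Step 3.} Let $L=4h^4+1$ and $\lambda_v=v+Lv^2+L^2v^3+L^3v^4$ for $0\le v\le h$. The base $L$ digits of $\lambda_{v_1}+\dots+\lambda_{v_4}$ are the first four power sums of $v_1,\dots,v_4$. So this sum determines the multiset $\{v_1,\dots,v_4\}$. Put $\lambda=2\lambda_h+2$ and
\begin{align*}
A&:=\{\lambda+\lambda_v+\lambda_w;\ vw\text{ an edge of }\widehat H\},\\
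D&:=\{2\lambda+\lambda_{v_1}+\dots+\lambda_{v_4};\ \{v_1,\dots,v_4\}\text{ marked}\}.
\end{align*}
The set $A$ is in bijection with the edges of $\widehat H$. For $d\in D$, the form $Q_d$ is twice the left-hand side of the corresponding equation \eqref{eq:matching}. Finally $M\le2\lambda-2=O(h^{16})$, and every $d\in D$ is at least $2\lambda$ and lies in $A+A$. Hence $(A,D)$ is admissible.
\end{proof}

\subsection{Germs with the $b$-function of a branch}
A $b$-function does not determine the number of variables, and a germ with $b$-function $B_U$ need not have an isolated singularity. To describe all such germs we use the following known results. Let $P$ be a point of $F^{-1}(0)$, and let $h_P$ be the monodromy of the Milnor fibre of $F$ at $P$.

\begin{enumerate}[label=(M\arabic*)]
\item Every eigenvalue of $h_P$ on cohomology is of the form $e^{2\pi i\rho}$, with $\rho$ a root of $b_{F,P}$ \cite{Ma83,Ka83}.
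\item If $F$ is reduced and $b_{F,P}(s)/(s+1)$ has no integral root, then $1$ is not an eigenvalue of $h_P$ on reduced cohomology \cite[Theorem 1.2]{To09}.
\item If $P$ is a critical point, the Lefschetz number $\Lambda(h_P)$ is zero \cite{AC73}.
\item Let $\pi$ be an embedded resolution, with divisors $E_i$ of multiplicities $N_i$ and open strata $E_i^\circ$. Then $\Lambda(h_P^k)=\sum_{N_i\mid k}N_i\,\chi(E_i^\circ\cap\pi^{-1}(P))$ \cite{AC75}. In particular, if $\Lambda(h_P^k)\neq0$, there is an analytic arc centred at $P$ along which $F$ has order $k$. It is obtained by reparametrizing the image of a curve transverse to a suitable $E_i^\circ$.
\item The smallest root of $b_{F,P}(-s)$ is the log canonical threshold of $F$ at $P$, which is at least $1/\mult_PF$ \cite[\S8 and \S10]{Ko97}.
\end{enumerate}

\begin{proposition}\label{pr:recognition}
Let $p,q$ be primes with $13\le p<q<2p$, and let $U\subset G$. Suppose that $F\in K\{z_1,\dots,z_n\}$ satisfies $b_F=B_U$. Then $n\ge2$ and, after a change of coordinates and multiplication by a unit, both defined over $K$,
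$$F=f_{t(z)}(x,y)+E(x,y,z),\qquad z=(z_3,\dots,z_n),$$
where $t_u\in K\{z\}$ and all the monomials of $E$ have weight at least $2pq$.
\end{proposition}

\begin{proof}
We work in a neighbourhood of the origin in which the critical locus $\Sigma$ of $F$ lies in $F^{-1}(0)$ and all the $b_{F,P}$ divide $B_U$. We have $0\in\Sigma$, because $b_F\ne s+1$. The germ $F$ is reduced. Otherwise, at a general point of a multiple component, the $b$-function would vanish at $-1/\ell$ for some prime $\ell$, whereas the roots of $B_U$ other than $-1$ have denominator exactly $pq$.

\medskip
\noindent
{\bf Step 1.} We bound the multiplicity at a point $P\in\Sigma$. By (M1) and (M2), the eigenvalues of $h_P$ on reduced cohomology are primitive $pq$-th roots of unity. So the characteristic polynomial in degree $i$ is a power $\Phi_{pq}^{e_i}$ of the cyclotomic polynomial. The sum of the $k$-th powers of the primitive $pq$-th roots of unity equals $1$, $1-p$, $1-q$ for $k=1,p,q$ respectively. Therefore (M3) gives
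\begin{equation}\label{eq:lefschetz}
\sum_i(-1)^ie_i=-1,\qquad\text{and then}\qquad\Lambda(h_P^p)=p,\quad\Lambda(h_P^q)=q .
\end{equation}
By (M4) there are arcs at $P$ along which $F$ has order $p$ and order $q$. In particular $\mult_PF\le p$.

By \eqref{eq:lefschetz} every primitive $pq$-th root of unity is an eigenvalue of $h_P$. Hence $b_{F,P}$ has a root congruent to $-\frac1p-\frac1q$ modulo $\Z$. The only such root of $B_U$ is $-\frac1p-\frac1q$ itself. By (M5) it follows that $\mult_PF>p/2$.

\medskip
\noindent
{\bf Step 2.} We determine the transversal type. Let $P$ be a general point of an irreducible component of $\Sigma$ of codimension $\kappa$, and let $\Pi$ be any $\kappa$-plane transverse to $\Sigma$ at $P$. Then $F|_\Pi$ has an isolated critical point at $P$. By Thom's isotopy lemmas, its Milnor cohomology and monodromy are those of $F$ at $P$. By \eqref{eq:lefschetz}, $\kappa$ is even and the characteristic polynomial is $\Phi_{pq}$. The Milnor number is thus $(p-1)(q-1)<2p^2$. On the other hand it is at least
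$$(\mult_PF-1)^\kappa>(p/2-1)^\kappa ,$$
and $(p/2-1)^4>2p^2$ for $p\ge13$. Hence $\kappa=2$.

The plane curve $\{F|_\Pi=0\}$ is irreducible, because $1$ is not an eigenvalue. Its Alexander polynomial is $\Phi_{pq}$, which is that of $x^p+y^q$. Since the Alexander polynomial of a branch determines its Puiseux pairs \cite{Le72}, this curve has the topological type of $x^p+y^q$. Taking $\Pi$ generic, we get $\mult_PF=p$. By semicontinuity and Step 1, $F$ has multiplicity $p$ at every point of $\Sigma$.

\medskip
\noindent
{\bf Step 3.} We show that $\Sigma$ is smooth. After a linear change of coordinates, Weierstrass preparation and a Tschirnhaus transformation, all defined over $K$, we may assume that
$$F=x^p+\sum_{i=2}^pA_i(w)\,x^{p-i},\qquad A_i\in K\{w\},\quad w\in\C^{n-1}.$$
The derivative $\partial_x^{p-1}F=p!\,x$ vanishes on $\Sigma$. Since $\Sigma$ has pure codimension $2$, we have $\Sigma=\{x=g(w)=0\}$ for a reduced germ $g\in\C\{w\}$.

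Restrict $w$ to a line, with coordinate $y$, that meets $\{g=0\}$ transversally at a general point of one of its components. By Step 2 we obtain a branch of the type of $x^p+y^q$. Its Newton polygon is a single edge, joining $x^p$ to $y^e$, where $e=\ord_yA_p$. If $p$ divided $e$, the polynomial of this edge would be $(x+\lambda y^{e/p})^p$ with $\lambda\ne0$. This is impossible, as $F$ has no term in $x^{p-1}$. So $e$ is prime to $p$, and hence $e=q$. It follows that
\begin{equation}\label{eq:divisible}
g^{\lceil iq/p\rceil}\text{ divides }A_i\quad\text{for all }i .
\end{equation}

Now take an arc at the origin along which $F$ has order $q$. If $x$ had order $1$ along it, then by \eqref{eq:divisible} $F$ would have order $p$. So $x$ has order at least $2>q/p$. Then $x^p$ and all the terms $A_ix^{p-i}$ with $i<p$ have order greater than $q$, and $A_p$ must have order exactly $q$. As $g^q$ divides $A_p$, we conclude that $dg(0)\neq0$ and that $A_p/g^q$ is a unit.

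\medskip
\noindent
{\bf Step 4.} We bring $F$ to normal form over $K$. Choose $k$ with $\partial g/\partial w_k(0)\ne0$. Then $y:=\partial^{q-1}A_p/\partial w_k^{q-1}$ lies in $K\{w\}$ and is the product of $g$ and a unit. Use $y$ as a coordinate in place of $w_k$, and call $z$ the other coordinates of $w$. By \eqref{eq:divisible},
$$F=x^p+c(z)y^q+(\text{terms of weight}>pq),\qquad c(0)\neq0 .$$
Choose integers $k_1,k_2$ with $k_1p=1+k_2q$. Substituting $c^{k_1}x$ for $x$ and $c^{k_2}y$ for $y$, and dividing by $c^{k_1p}$, we reduce to $c=1$.

A term $\varphi(z)x^{p-1}m$ of weight greater than $pq$, with $m$ a monomial in $x,y$, is removed by the substitution $x\mapsto x-\varphi(z)m/p$. Otherwise this substitution changes only terms of higher weight. Terms divisible by $y^{q-1}$ are removed in the same way. After finitely many such substitutions, the only monomials of weight strictly between $pq$ and $2pq$ that remain are the $m_u$.
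\end{proof}

\begin{corollary}\label{cor:point}
Under the assumptions of Proposition \ref{pr:recognition}, the stratum $\Sigma_U$ has a point with coordinates in the field of fractions of $K\{z_3,\dots,z_n\}$.
\end{corollary}

\begin{proof}
By Proposition \ref{pr:criterion}, $B_{U(t)}$ divides $b_F=B_U$. These polynomials are monic of the same degree, so $U(t)=U$.
\end{proof}

\subsection{Main Theorem}

\begin{mainthm}\label{thm:main}
Let $X$ be an affine variety defined over $\Q$. From equations of $X$ one can construct, in polynomial time, primes $p<q$ and the list of roots of a polynomial $B\in\Q[s]$ with the following properties.
\begin{enumerate}[label=\roman*)]
\item The stratum $\{t;\ b_{f_t}=B\}$ in the miniversal $\mu$-constant deformation of $x^p+y^q$ is isomorphic over $\Q$ to a Zariski open subset of some $X\times\A^N$ that projects onto $X$.
\item If $X(K)\neq\emptyset$, then $B$ is the $b$-function of a plane branch defined by a polynomial in $K[x,y]$.
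\item If $B$ is the $b$-function of a germ $F\in K\{z_1,\dots,z_n\}$, then $n\geq2$ and $X$ has a point with coordinates in the field of fractions of $K\{z_3,\dots,z_n\}$.
\item If, moreover, $F$ has an isolated singularity, then $n=2$ and $X(K)\ne\emptyset$.
\end{enumerate}
\end{mainthm}

\begin{proof}
Let $(A,D)$ be given by Lemma \ref{lem:encoding}. Choose primes satisfying \eqref{eq:primes} with $p=O(M\log M)$, define $U$ by \eqref{eq:U}, and put $B=B_U$. Since $M$ is polynomially bounded, this takes polynomial time.

Claim \emph{i)} follows from Propositions \ref{pr:criterion} and \ref{pr:quadrics} together with Lemma \ref{lem:encoding}. The fibre of $\Sigma_U\to X$ over a $K$-point is a non-empty open subset of an affine space over $K$. It therefore contains a $K$-point $t$, and $f_t$ proves \emph{ii)}. To get \emph{iii)}, project to $X$ the point given by Corollary \ref{cor:point}. Finally, the germ $F$ of Proposition \ref{pr:recognition} is singular along $\{x=y=0\}$, which gives \emph{iv)}.
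\end{proof}

By \emph{i)}, every singularity of a variety over $\Q$ appears, up to a smooth factor, on a Bernstein--Sato stratum of some $x^p+y^q$. For instance, $X=\{x_1^2=x_2^3\}$ gives an irreducible stratum that is not normal. So the answer to Saito's question on the smoothness of the strata is negative.

\section{When is a polynomial a $b$-function?}\label{sec:when}

The answer depends on the field of coefficients, and any projective Diophantine condition can occur.

\begin{corollary}\label{cor:fields}
Let $Y$ be a projective variety over $\Q$. One can construct a polynomial $B\in\Q[s]$ such that, for every subfield $K\subset\C$, the following are equivalent:
\begin{enumerate}
\item $Y(K)\ne\emptyset$;
\item $B$ is the $b$-function of a plane branch over $K$;
\item $B$ is the $b$-function of a germ over $K$ in some number of variables.
\end{enumerate}
\end{corollary}

\begin{proof}
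Let $X$ be the affine variety of pairs $(x,\lambda)$ such that $x$ lies in the affine cone over $Y$ and $\sum\lambda_ix_i=1$. Over any field, $X$ has a point if and only if $Y$ does. Let $B$ be given by Theorem \ref{thm:main}. Then (1) implies (2) by \emph{ii)}, and (2) clearly implies (3).

Assume (3). By \emph{iii)}, the homogeneous equations of $Y$ have a nonzero solution with coordinates in $K\{z_3,\dots,z_n\}$. Take the lexicographically smallest monomial that occurs in one of these coordinates. Its coefficients form a nonzero solution in $K$.
\end{proof}

Taking $Y=\operatorname{Spec}L$ for a number field $L$, we obtain a $b$-function that is realized over $K$ exactly when $L$ embeds in $K$. For $L=\Q(\sqrt{-1})$, it is the $b$-function of a complex plane branch and of no real analytic germ.

\begin{remark}
These statements concern local $b$-functions. The global $b$-function of a polynomial with rational coefficients also takes into account its singular points with irrational coordinates, and we make no claim about it.
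\end{remark}

\begin{corollary}
Consider the problem of deciding whether a given list of rational numbers is the list of roots of the $b$-function of a germ over $K$, in some number of variables.
\begin{enumerate}
\item For $K=\C$, the solvability in complex numbers of systems of polynomial equations with integer coefficients reduces to this problem in polynomial time. In particular the problem is NP-hard.
\item For $K=\Q$, an algorithm for this problem would solve Hilbert's tenth problem over $\Q$.
\end{enumerate}
Both claims remain true if the germ is required to be a plane branch.
\end{corollary}

\begin{proof}
By the Nullstellensatz, a variety with a point over an extension of $\C$ has a complex point. So (1) follows from \emph{ii)} and \emph{iii)} of Theorem \ref{thm:main}. By Corollary \ref{cor:fields}, an algorithm as in (2) would decide whether a projective variety over $\Q$ has a rational point. By \cite[Theorem 1.1]{Po09} one could then decide this for all varieties over $\Q$.
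\end{proof}

A negative solution of Hilbert's tenth problem over $\Q$ is announced in the preprint \cite{OAI26}. Granting that result, which is used nowhere else in this note, the $b$-functions of germs over $\Q$ cannot be recognized by any algorithm. Over $\C$ our method gives only hardness, and we do not know the answer to the following.

\begin{xque}
Is there an algorithm that decides whether a given polynomial is the $b$-function of a complex germ, when the number of variables is not bounded?
\end{xque}

\end{document}
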